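\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}

\title{Knot invertibility and M\"obius bands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuperberg showed that an invariant which is compatible with satellite
operations, and which distinguishes prime, unoriented knots, must distinguish
all oriented knots. We give an elementary proof. A connected sum turns any two
distinct oriented knots into distinct unoriented knots, and a 2-cable then makes
them prime while keeping them distinct. Both properties of the cable follow from
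counting intersections with a M\"obius band mod 2. The proof uses no hyperbolic
geometry, no incompressible tori, and no computer calculation.
\end{abstract}

Two conjectures from the early theory of Vassiliev invariants run as follows:

\begin{conjecture} Any two distinct prime, unoriented knots are separated by
some Vassiliev invariant. \label{cprime}
\end{conjecture}

\begin{conjecture} \cite{Bar-Natan} The Taylor coefficients at $q=1$ of the
quantum Lie group invariants span the space of Vassiliev invariants.
\label{cspan}
\end{conjecture}

Kuperberg \cite{Kuperberg} observed that they cannot both hold, for a reason
that applies to many other invariants. (The second was later refuted by Vogel
\cite{Vogel}.) An invariant $V$ {\em intertwines} a satellite operation $s$ if
$V(s(K))$ is a function of $V(K)$. The main theorem of \cite{Kuperberg} is the
following.

\begin{theorem} Suppose that a knot invariant $V$ intertwines satellite
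operations. If $V$ takes the same value on two distinct oriented knots, then
there are two distinct prime, unoriented knots that $V$ fails to distinguish.
\label{thmain}
\end{theorem}

We will prove Theorem~\ref{thmain}, for both framed and unframed knots, by
writing down the two prime knots. Let $-K$ denote the inverse of $K$, that is,
$K$ with its orientation reversed.

\begin{theorem} Let $K_1$ and $K_2$ be distinct oriented knots, with $K_1$
non-trivial. Then the $(2,1)$-cables of $K_1 \cs (-K_1)$ and $K_2 \cs (-K_1)$
are prime, and they are distinct as unoriented knots. \label{thcable}
\end{theorem}

The applications come from two further results of \cite{Kuperberg}, which we
state together.

\begin{theorem} Satellite operations are intertwined by the universal Vassiliev
invariant of each order, and by the universal quantum invariant of each simple
Lie algebra. \label{thinter}
\end{theorem}

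\begin{corollary} If $K$ is non-invertible, then the $(2,1)$-cables of
$K \cs K$ and $K \cs (-K)$ are distinct prime, unoriented knots with the same
quantum invariants for every simple Lie algebra. In particular,
Conjecture~\ref{cspan} contradicts Conjecture~\ref{cprime}. \label{cor}
\end{corollary}

The original proof of Theorem~\ref{thmain} takes its satellite pattern from a
hyperbolic link whose lack of symmetry is certified by SnapPea and Mostow
rigidity. One innermost circle argument shows that the satellites are prime, and
a second, in the style of Jaco and Shalen, shows that they are distinct. We avoid
the search for an asymmetric pattern by building the pattern out of $K_1$ itself.
We can then use a pattern that bounds a M\"obius band, for which primeness and
distinctness are both questions of parity. Beyond basic facts about surfaces and
linking numbers, the only input to Theorem~\ref{thcable} is the unique
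factorization of knots into primes. The whole proof of Theorem~\ref{thmain} is in
Sections~\ref{smobius} and~\ref{ssat}. The remaining sections recall the standard
arguments for Theorem~\ref{thinter} and deduce the corollary.

Several ingredients have a history. That cables are prime and determine their
companions is classical. It belongs to Schubert's theory of companion tori
\cite{Schubert:vollringe}, for which see also \cite{Budney,Kouno-Motegi}; we do
not use that theory. The description of 2-cables as the boundaries of M\"obius
bands is familiar from Clark's work on crosscap numbers \cite{Clark}. The sums
$K \cs J$ and $K \cs (-J)$ are a well-known pair of mutants, and Przytycki
\cite{Przytycki} studied cables of mutants as knots that polynomial invariants
fail to separate. The contribution here is the pair of parity proofs in
Section~\ref{smobius} and their use to prove Theorem~\ref{thmain}.

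\section{M\"obius bands}
\label{smobius}

All knots and surfaces are smoothly embedded in $S^3$, and knots are considered
up to isotopy. A knot is {\em composite} if it is a sum of two non-trivial knots,
and {\em prime} if it is neither trivial nor composite.

Let $M$ be a M\"obius band. A simple closed curve in the interior of $M$ either
bounds a disk, or is parallel to the boundary, or is isotopic to the central
circle. We call a curve of the last kind a {\em core}. Thus the cores are the
simple closed curves that are non-zero in $H_1(M;\Z/2)$, and they all have the
same unoriented knot type. A properly embedded arc either cuts a disk off $M$, or
crosses every transverse core an odd number of times.

Let $C = \partial M$. The mod 2 linking number of a closed curve with $C$ counts
its transverse intersections with any surface bounded by $C$, orientable or not.
Since $M$ is one-sided, a core can be pushed off $M$ except for a single
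transverse intersection, so it has odd linking number with $C$. A curve that is
null-homologous mod 2 in the interior of $M$ has even linking number with $C$.
Hence, for a simple closed curve $\gamma$ in the interior of $M$,
\begin{equation}
\gamma \text{ is a core of } M \quad\Longleftrightarrow\quad
\lk(\gamma,C) \text{ is odd.} \label{eqcore}
\end{equation}

\begin{lemma} The boundary $C$ of a M\"obius band $M$ is not composite.
\label{lprime}
\end{lemma}

Let $S$ be a sphere that meets $C$ transversely in two points, and make it
transverse to $M$. Then $S \cap M$ consists of one arc $\alpha$ and some circles.
The two summands of $C$ defined by $S$ are obtained by closing up the two halves
of $C$ with $\alpha$. Each of the circles bounds a disk in $S$ that misses
$\alpha$, and therefore misses $C$. By (\ref{eqcore}), none of the circles is a
core, so a core $\gamma$ in general position crosses each of them an even number
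of times. But $\gamma$ also crosses $S$ an even number of times, because $S$
separates $S^3$. So $\gamma$ crosses $\alpha$ an even number of times, and
$\alpha$ cuts a disk off $M$. This disk spans one of the two summands, which is
therefore trivial. This proves Lemma~\ref{lprime}.

\begin{lemma} If two M\"obius bands $M$ and $M'$ have the same boundary $C$ and
induce the same framing on it, then their cores are isotopic as unoriented knots.
\label{lcore}
\end{lemma}

Since the framings agree, we can isotope $M'$, keeping $C$ fixed, so that the two
bands leave $C$ in opposite directions and their interiors are transverse. The
interiors then meet in finitely many circles. A core of $M$ in general position
has odd linking number with $C = \partial M'$, so it crosses $M'$, and hence the
union of these circles, an odd number of times. Thus one of the circles, say
$\delta$, is non-zero in $H_1(M;\Z/2)$ and is a core of $M$. Now apply
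(\ref{eqcore}) to each band in turn: $\lk(\delta,C)$ is odd, so $\delta$ is also
a core of $M'$. This proves Lemma~\ref{lcore}.

\section{Satellite operations}
\label{ssat}

The $(2,1)$-cable $c(K)$ of an oriented knot $K$ is the boundary of a thin
M\"obius band with core $K$. It is oriented parallel to $K$, and the band is
twisted so that $\lk(K,c(K)) = 1$. The unknot $U$ has $c(U) = U$. A copy of
$c(K)$ pushed into the band is homologous there to $2K$, so the band induces the
framing 2 on $c(K)$, whatever $K$ is. The integer that describes a framing is
unchanged by isotopy and by reversing the knot. Lemma~\ref{lcore} therefore
gives
\begin{equation}
c(A) = \pm c(B) \quad\Longrightarrow\quad A = \pm B. \label{eqinj}
\end{equation}

We also need Schubert's factorization theorem \cite{Schubert:prime} (see
\cite[Ch.~2]{Lickorish}): every oriented knot is a connected sum of oriented
prime knots, uniquely up to order, the unknot being the empty sum. In particular,
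summands can be cancelled, and a sum with a non-trivial summand is non-trivial.

Now let $K_1$ and $K_2$ be as in Theorem~\ref{thcable}, and put
$$A = K_1 \cs (-K_1), \qquad B = K_2 \cs (-K_1).$$
By cancellation $B \ne A$, and since $A = -A$, also $B \ne -A$. Both knots have
the non-trivial summand $-K_1$. Thus $A$, $B$, and $U$ are three distinct
unoriented knots. By (\ref{eqinj}), so are $c(A)$, $c(B)$, and $c(U) = U$. In
particular $c(A)$ and $c(B)$ are non-trivial, and by Lemma~\ref{lprime} they are
prime. This proves Theorem~\ref{thcable}.

To deduce Theorem~\ref{thmain}, we recall the setting of \cite{Kuperberg}. Let
$\cK$ be the set of framed, oriented knots. A {\em pattern} is a framed, oriented
knot in a solid torus, not contained in a ball. It defines a satellite operation
$s:\cK \to \cK$, where $s(K)$ is the image of the pattern when the solid torus is
identified with a tube around $K$ using the orientation and framing of $K$.
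Examples include inversion, adding a fixed number of twists to the framing,
connected sum with a fixed knot, cabling, and Whitehead doubling. For an
invariant of unframed knots, satellites are formed with the zero framing. An
invariant $V$ {\em fails to distinguish} $P$ and $Q$ as unoriented knots if
$$\{V(P),V(-P)\} = \{V(Q),V(-Q)\}.$$

Suppose that $V$ intertwines satellite operations, and that $V(K_1) = V(K_2)$
with $K_1 \ne K_2$. Assume first that both knots have framing zero, which covers
the unframed case. At least one of them is non-trivial, say $K_1$. The operation
$$s(K) = c(K \cs (-K_1))$$
on zero-framed knots, with the cable again given framing zero, is a composition
of satellite operations, and so is $-s$. Hence
$$V(s(K_1)) = V(s(K_2)), \qquad V(-s(K_1)) = V(-s(K_2)).$$
By Theorem~\ref{thcable}, $s(K_1)$ and $s(K_2)$ are the required prime knots.

Other framings reduce to this case. If $K_1$ and $K_2$ have the same framing,
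untwist both. If their framings differ, replace both by their Whitehead doubles,
with a fixed clasp and with framing zero. The double of a knot with framing $f$
has Seifert matrix
$\left(\begin{smallmatrix} -1 & 1 \\ 0 & f \end{smallmatrix}\right)$, so its
determinant is $|4f+1|$, which determines the integer $f$. Either way we obtain
distinct zero-framed knots with the same value of $V$. This completes the proof
of Theorem~\ref{thmain}.

\section{Vassiliev invariants}

This section and the next follow \cite{Kuperberg} and make no claim to novelty;
see also \cite{CDM}. We draw framed knots with the blackboard framing, and we
draw a pattern as the closure of a tangle $T$ with $m$ endpoints at each end. A
diagram of $s(K)$ is then obtained from $m$ parallel copies of a diagram of $K$
by inserting $T$ along one arc.

Given a diagram $D$ with $n$ chosen crossings, let $x_i$ be the operation of
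switching the $i$th one. These operations commute. Let $I_n$ be the subgroup of
the free abelian group $\Z\cK$ generated by all alternating sums
$$(1-x_1)\cdots(1-x_n)D.$$
The universal Vassiliev invariant of order $n$ is the map
$v_n:\cK \to \Z\cK/I_{n+1}$. So it is enough to check that the linear extension
of $s$ preserves each $I_n$.

Switching the $i$th crossing of $D$ switches a block of $r = m^2$ crossings of
$s(D)$. If $x_{i1},\ldots,x_{ir}$ are the individual switches, then $s$ takes the
generator above to
$$\prod_{i=1}^n (1 - x_{i1}\cdots x_{ir})\,s(D)
= \prod_{i=1}^n \Bigl(\sum_{j=1}^r x_{i1}\cdots x_{i,j-1}(1-x_{ij})\Bigr) s(D).$$
When expanded, the right side is a sum of $r^n$ generators of $I_n$. Thus $v_n$
intertwines $s$, and Theorem~\ref{thmain} applies to it. It applies equally to
the sequence of all $v_n$. For recent progress on whether these invariants detect
inversion, see \cite{Kuperberg:odd}.

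\section{Quantum invariants}

Let $\g$ be a simple Lie algebra and let $q$ be an indeterminate. The
finite-dimensional representations of $U_q(\g)$ of type 1 form a semisimple
ribbon category in which the irreducible objects have only scalar endomorphisms.
It yields an invariant $\tau(K,W)$ of a framed, oriented knot $K$ colored by a
representation $W$ \cite{Turaev}. The universal quantum invariant $Q_\g(K)$
records $\tau(K,W)$ for all irreducible $W$.

When colored by $W$, the tangle $T$ defines an endomorphism $t$ of a tensor
product $Y$ of $m$ copies of $W$ and $W^*$. Then $\tau(s(K),W)$ is the invariant
of $K$ colored by $Y$, with $t$ inserted at one point. Decompose $Y$ into
irreducibles $W_i$, with inclusions $\iota_i$ and projections $\pi_i$. Insert
$1 = \sum_i \iota_i\pi_i$ next to $t$, and slide $\iota_i$ around the knot to the
other side of $t$. Since $\pi_i t \iota_i$ is a scalar $\lambda_i$ that does not
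depend on $K$, we get
$$\tau(s(K),W) = \sum_i \lambda_i\,\tau(K,W_i).$$
Thus $Q_\g$ intertwines $s$, which finishes the proof of Theorem~\ref{thinter}.

Finally, it is known that $Q_\g(-K) = Q_\g(K)$ \cite[\S3]{Kuperberg}: reversing
$K$ replaces each color by its dual, and an automorphism of the Dynkin diagram
changes it back. If $K$ is non-invertible, the proof of Theorem~\ref{thmain} with
$K_1 = -K$ and $K_2 = K$ produces the two cables in Corollary~\ref{cor}, the same
two for every $\g$. Such a $K$ exists by Trotter \cite{Trotter}. Under
Conjecture~\ref{cspan} the two cables would have the same Vassiliev invariants,
contrary to Conjecture~\ref{cprime}. This proves the corollary.

\end{document}
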